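\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
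\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\wh}{\widehat}
\newcommand{\cov}[1]{\widehat{\overline{#1}}}

\title{Supercuspidal blocks beyond the non-singular case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe and Ohara conjectured that the cohomology class governing a supercuspidal
Bernstein block of a reductive $p$-adic group can be read off from the enhanced
$L$-parameter. They proved this for non-singular supercuspidal representations.
We realize their classes as Clifford classes for a Levi subgroup of a larger
group. Combined with Mishra's recent work, this gives a correspondence
satisfying the conjecture on all supercuspidal blocks when $p$ is large.
For arbitrary $p$, we deduce the conjecture from the endoscopic form of the
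local Langlands conjecture, and we prove it unconditionally for groups of inner
type $A$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, let $G$ be a connected
reductive group over $F$, and let $\pi$ be an irreducible supercuspidal
representation of $G(F)$, lying in the block $\Rep^{\fs}(G(F))$.
The unramified characters $\chi$ with $\pi\otimes\chi\simeq\pi$ form a finite
group $X_{\unr}(G)_\pi$. The corresponding intertwining operators multiply only
up to scalars, and so define a class
$[\mu_{\fs}]\in H^2(X_{\unr}(G)_\pi,\C^\times)$.
Abe and Ohara showed that this class and the center of the block determine the
block up to equivalence \cite[Theorem~1.1]{AO}. They also attached a class
$[\mu_{(\varphi,\rho)}]$ to each enhanced $L$-parameter, and proposed the
following.

\begin{conjecture}[{\cite[Conjecture~1.2]{AO}}]\label{conj}
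Suppose that the local Langlands correspondence is available on $\fs$ and
commutes with unramified twists. If it sends $\pi$ to $(\varphi,\rho)$, then
$[\mu_{\fs}]=[\mu_{(\varphi,\rho)}]$.
\end{conjecture}

Their main theorem \cite[Theorem~1.3]{AO} states that Kaletha's correspondence
for non-singular supercuspidal representations \cite{Kal19} has a normalization
satisfying the conjecture. Our first result removes non-singularity when $p$ is
large.

\begin{theorem}[{Corollary~\ref{cor:tame}}]\label{thm:A}
Suppose that $p$ is sufficiently large relative to the absolute root datum of
$G$. Then Mishra's correspondences \cite{Mis1,Mis2} yield a bijection from the
set of all irreducible supercuspidal representations of $G(F)$ to the set of
relevant cuspidal enhanced $L$-parameters which commutes with unramified twists
and satisfies Conjecture~\ref{conj} on every block.
\end{theorem}

The proof embeds the problem in a group $J$, an extension of $G$ by
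$\SL_n^r$. For a suitable Levi subgroup $M\simeq G\times\Gm^{r(n-1)}$ of $J$,
every unramified self-twist of $\pi$ is induced by an element of the Weyl group
of $M$. The classes of Conjecture~\ref{conj} then become Clifford classes of
Weyl group stabilizers, which are compared in \cite{Mis2}.

Explicit correspondences depend on choices, and they are not available for all
$p$. The correspondence for which one ultimately wants the conjecture is the one
characterized by endoscopy. We show that it satisfies the conjecture, with no
restriction on $G$, on $p$ or on the block. In fact more is true. Both classes
extend to self-twists by arbitrary characters in $X(G)=H^1(W_F,Z(\wh G))$.
We say that $\pi$ and $(\varphi,\rho)$ \emph{match} on a subgroup
$X\subset X(G)$ if they have the same stabilizer in $X$ and the two classes
agree on it.

\begin{theorem}[{Theorem~\ref{thm:endo}}]\label{thm:B}
Assume the local Langlands conjecture with its endoscopic character identities,
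in the form of Assumption~\ref{ass}. Then every irreducible tempered
representation of $G(F)$ matches its enhanced $L$-parameter on $X(G)$.
In particular, Conjecture~\ref{conj} holds for every supercuspidal block.
\end{theorem}

In inner type $A$ no assumption is needed, and the way in which the packets are
labeled plays no role. The next theorem covers wild and singular supercuspidal
representations, and allows $p=2$.

\begin{theorem}[{Theorem~\ref{thm:typeA}}]\label{thm:C}
Suppose that $G_{\ssc}=\prod_i\Res_{E_i/F}\SL_{m_i}(D_i)$, where $D_i$ is a
central division algebra over $E_i$. Let $\pi$ be an irreducible essentially
square-integrable representation of $G(F)$. Then $\pi$ matches on $X(G)$ every
relevant enhanced $L$-parameter $(\varphi,\rho)$ such that $\varphi$ lifts the
parameter of the constituents of $\pi|_{G_{\ssc}(F)}$.
\end{theorem}

Finally, in the non-singular case we show that \emph{every} normalization of
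Kaletha's correspondence gives equal classes (Proposition~\ref{prop:ns}).

Theorem~\ref{thm:A} depends on the recent preprints \cite{Mis1,Mis2}. We state
what is needed from them in Section~\ref{sec:tame} and do not reprove it. The
other results are independent of those preprints. Theorem~\ref{thm:B} is
conditional. For small $p$, outside inner type $A$ and the non-singular case, we
have no unconditional result.

\subsection*{Relation to prior work}

For $\GL_m(D)$, the relation between self-twists and $S$-groups is a theorem of
Hiraga and Saito \cite{HS}, on which Theorem~\ref{thm:C} rests. Chao and Li
\cite{CL} related self-twists to the cocycles of $R$-groups for inner forms of
$\SL_N$, and their work suggested the group $J$. Cocycles of Weyl group
stabilizers were compared on the two sides of the correspondence by Solleveld
and Xu \cite{SX} in the non-singular depth-zero case, and by Mishra \cite{Mis2}
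for arbitrary depth-zero supercuspidal representations. Those comparisons do not
directly concern Conjecture~\ref{conj}, since the relevant Weyl group of a
supercuspidal block is trivial.

The proof of Theorem~\ref{thm:B} uses the behavior of transfer factors under the
adjoint group, as in \cite{Kal13}. The link between endoscopy and restriction to
subgroups is studied in \cite{HS,Xu}, and multiplicities in such restrictions
are the subject of \cite{AP}. The central extension in
Section~\ref{subsec:ext} is a form of Tate's splitting module.

\subsection*{Structure of the paper}

Section~\ref{sec:not} fixes conventions and replaces the cohomology classes by
commutator pairings. Sections~\ref{sec:tame}, \ref{sec:endo} and \ref{sec:A}
prove Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}.
Section~\ref{sec:ns} returns to the non-singular case. The two appendices
determine signs.

\section{Notation and assumptions}\label{sec:not}

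\subsection{Conventions}

Except in Section~\ref{sec:ns}, the field $F$ has characteristic zero.
We write $\Gamma$, $W_F$, $I_F$ and $P_F$ for its Galois, Weil, inertia and wild
inertia groups, $\varpi$ for a uniformizer, and $\sigma$ for an arithmetic
Frobenius element. We put $[x,y]=xyx^{-1}y^{-1}$.

Under our reciprocity map $\sigma$ corresponds to a uniformizer. The
Tate--Nakayama pairing $\langle\ ,\ \rangle$ is the usual one: for an unramified
torus, an unramified cocycle $\sigma\mapsto\lambda(\varpi)$ pairs with $s$ to
give $\lambda(s)$. Reversing both normalizations amounts to applying the
Chevalley involution to enhanced parameters, which does not affect our
statements.

We regard $G$ as a rigid inner twist of its quasi-split form, relative to a
finite central subgroup $Z$, and put $\overline G=G/Z$. A superscript $+$ denotes
the preimage in $\cov G$. Thus $S_\varphi^+$ is the preimage of
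$S_\varphi=\Cent_{\wh G}(\varphi)$, and $Z(\cov G)^+$ is the preimage of
$Z(\wh G)^\Gamma$. Classes of rigid inner twists correspond bijectively and
functorially to characters of $\pi_0(Z(\cov G)^+)$
\cite[Corollary~5.4]{Kal16}. Let $\zeta_G$ be the character of $G$; we use the
same symbol for its pullback to $Z(\wh G_{\ssc})^\Gamma$. Here $\wh G_{\ssc}$ is
the simply connected cover of the derived group of $\wh G$. An enhanced
parameter is a pair $(\varphi,\rho)$ with $\rho$ an irreducible representation of
$\pi_0(S_\varphi^+)$. It is \emph{relevant} if $Z(\cov G)^+$ acts by $\zeta_G$.

The map $a\mapsto\chi_a$ identifies $X(G)=H^1(W_F,Z(\wh G))$ with the group of
smooth characters of $G(F)$ trivial on the image of $G_{\ssc}(F)$
\cite[Appendix]{LM}. This group contains $X_{\unr}(G)$. It acts on conjugacy
classes of enhanced parameters by $(\varphi,\rho)\mapsto(a\varphi,\rho)$.
Stabilizers are indicated by subscripts.

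\subsection{Commutator pairings}

Let $S$ be a normal subgroup of a group $N$, let $\rho$ be an irreducible
representation of $S$ satisfying Schur's lemma, and let $N_\rho$ be its
stabilizer. We say that an operator $T_n$ \emph{implements} $n\in N_\rho$ if
$T_n\rho(s)T_n^{-1}=\rho(nsn^{-1})$ for $s\in S$. If the operators are chosen
with $T_{ns}=T_n\rho(s)$, then $T_{n_1}T_{n_2}=\mu(n_1,n_2)T_{n_1n_2}$ defines
the \emph{Clifford class} $[\mu]\in H^2(N_\rho/S,\C^\times)$. When
$[n_1,n_2]\in S$, we have
\begin{equation}\label{eq:beta}
[T_{n_1},T_{n_2}]=\beta(n_1,n_2)\,\rho([n_1,n_2]),
\qquad \beta(n_1,n_2)=\mu(n_1,n_2)/\mu(n_2,n_1).
\end{equation}
The first equation holds for any implementing operators. On an abelian subgroup
of $N_\rho/S$, the function $\beta$ is an alternating bicharacter.

For an enhanced parameter $(\varphi,\rho)$, take $S=S_\varphi^+$ and
\[
N=\{n\in\cov G\mid {}^n\varphi=a_n\varphi
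\text{ for some } a_n\in Z^1(W_F,Z(\wh G))\}.
\]
The map $n\mapsto a_n$ is a homomorphism with kernel $S$. The center of $\cov G$
maps onto the coboundaries and lies in the radical of $\beta$. Hence $\beta$
descends to a pairing $\beta_{(\varphi,\rho)}$ on $X(G)_{(\varphi,\rho)}$.

For an irreducible representation $\pi$ and $\chi\in X(G)_\pi$, choose
$I_\chi$ with $I_\chi\pi(g)I_\chi^{-1}=\chi(g)\pi(g)$, and put
$\beta_\pi(\chi_1,\chi_2)=[I_{\chi_1},I_{\chi_2}]\in\C^\times$.

A class in $H^2(A,\C^\times)$, for $A$ finite abelian, is determined by its
commutator pairing. So $\pi$ and $(\varphi,\rho)$ match on $X$ if and only if
\[
X_\pi=X_{(\varphi,\rho)}
\qquad\text{and}\qquad
\beta_\pi=\beta_{(\varphi,\rho)}\ \text{ on this group}.
\]
On unramified characters these are the commutator pairings of the classes
defined in \cite[Sections~3.3 and~4.1]{AO}. Thus Conjecture~\ref{conj} asserts
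matching on $X_{\unr}(G)$. Matching is unchanged when both sides are twisted by
an element of $X(G)$.

\section{The case of large residue characteristic}\label{sec:tame}

In this section we first construct the group $J$, which requires no assumption
on $p$. We then treat depth zero and pass to positive depth.

\subsection{An ambient group}

Let $M$ be a Levi subgroup of a rigid inner twist $J$, and put
$W(J,M)=N_J(M)(F)/M(F)$. An irreducible representation $v$ of $M(F)$ has a
Clifford class $[\mu^J_v]$ on its stabilizer in $W(J,M)$, defined by the pair
$M(F)\subset N_J(M)(F)$. An enhanced parameter $(\psi,\rho)$ of $M$ likewise has
a Clifford class $[\mu^J_{(\psi,\rho)}]$ on its stabilizer in $W(J,M)$. It is
defined by the normal subgroup $S_\psi^+\subset\cov M$ of the group of elements
of $N_{\cov J}(\cov M)$ that centralize $\psi$. Here $W(J,M)$ is identified with
its dual counterpart.

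Given $G$, let $\nu_1,\dots,\nu_r$ be a basis of the group of $F$-rational
characters of $G$. The map $\nu\colon G\to\Gm^r$ restricts to an isogeny on the
maximal split central torus $A_G$. Fix a multiple $n\ge2$ of its degree. Let $T$
be the diagonal torus of $\GL_n^r$, and define
\[
J=\{(g,h)\in G\times\GL_n^r\mid \det h_i=\nu_i(g)\text{ for all } i\},
\qquad M=J\cap(G\times T).
\]
Then $J$ is connected reductive, $M$ is a Levi subgroup, and $W(J,M)=S_n^r$.
The projection $M\to G$ has a section, and its kernel $T_0$ is a split central
torus. We regard representations of $G(F)$ as representations of $M(F)$ by
inflation. On the dual side,
\[
\wh J=(\wh G\times\GL_n(\C)^r)/\{(\wh\nu(c)^{-1},c)\mid c\in(\C^\times)^r\}.
\]
The subgroup $\wh M$ is the image of $\wh G\times\wh T$, and
$\wh M/\wh G=\wh T_0$.

Let $Z_J$ be the group of $(z,c)\in J$ with $z\in Z$ and each $c_i$ scalar.
It is finite and central, and $J/Z_J=\overline G\times\PGL_n^r$. Therefore
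\[
\cov J=\cov G\times\SL_n(\C)^r,\qquad \cov M=\cov G\times\wh T_1,
\qquad\text{where } \wh T_1=\wh T\cap\SL_n(\C)^r .
\]
In particular $\pi_0(Z(\cov M)^+)=\pi_0(Z(\cov G)^+)$, so $\zeta_G$ defines a
rigid inner twist of the quasi-split form of $M$, and hence of that of $J$. Its
component in $\PGL_n^r$ comes from a split torus and is trivial by Hilbert~90.
The twisted groups are thus $M$ and $J$.

Let $\varphi$ be a parameter of $G$, and let $\xi$ be an unramified character of
$T(F)$ with parameter $a_\xi\colon W_F\to\wh T$. Then $a_\xi\varphi$ is a
parameter of $M$, and $S^+_{a_\xi\varphi}=S_\varphi^+\times\wh T_1$. So
$\varphi$ and $a_\xi\varphi$ have the same relevant enhancements.

Fix an unramified character $\omega$ of $F^\times$ of order $n$. Write
$t=(t_{ij})\in T(F)$ with $1\le i\le r$ and $j\in\Z/n\Z$. For
$k\in(\Z/n\Z)^r$, put
\[
\xi(t)=\prod_{i,j}\omega(t_{ij})^{j},
\qquad
\chi_k=\prod_i(\omega\circ\nu_i)^{k_i}\in X_{\unr}(G).
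\]

\begin{proposition}\label{prop:ambient}
Suppose that an irreducible representation $\pi$ of $G(F)$ and an enhanced
parameter $(\varphi,\rho)$ have the same stabilizer in $X_{\unr}(G)$. Embed
$K=\{k\mid\chi_k\in X_{\unr}(G)_\pi\}$ in $W(J,M)$ by cyclic permutations.
\begin{enumerate}
\item The map $K\to X_{\unr}(G)_\pi$ is surjective.
\item The group $K$ fixes $v=\pi\otimes\xi$. The commutator pairing of
$[\mu^J_v]$ on $K$ is $(k,l)\mapsto\beta_\pi(\chi_k,\chi_l)$.
\item The group $K$ fixes the class of $(a_\xi\varphi,\rho)$. The commutator
pairing of $[\mu^J_{(a_\xi\varphi,\rho)}]$ on $K$ is
$(k,l)\mapsto\beta_{(\varphi,\rho)}(\chi_k,\chi_l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $\chi\in X_{\unr}(G)$ has the form $\chi'\circ\nu$ for an unramified
character $\chi'$ of $(F^\times)^r$. If $\chi$ fixes $\pi$, it is trivial on
$A_G(F)$. The valuations of $\nu(A_G(F))$ contain $n\Z^r$, so $(\chi')^n=1$.
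This proves (1).

Choose a signed permutation matrix $w\in\SL_n(\Z)$ with $(wtw^{-1})_j=t_{j-1}$
for diagonal $t$. Lift each $k_i$ to an integer and put $w_k=(w^{k_i})_i$.
These elements commute with each other. We regard them as elements of both
$J(F)$ and $\SL_n(\C)^r$. For $m=(g,t)\in M(F)$ we have
\[
\xi(w_ktw_k^{-1})=\xi(t)\prod_i\omega(\det t_i)^{k_i}=\xi(t)\chi_k(g),
\]
and hence $v(w_kmw_k^{-1})=\chi_k(g)v(m)$. For $k\in K$, the operator
$I_{\chi_k}$ therefore implements $w_k$. Since $[w_k,w_l]=1$, assertion (2)
follows from \eqref{eq:beta}.

Let $\wh\omega$ be the parameter of $\omega$. The cocycle
$a_k=\wh\nu((\wh\omega^{k_i})_i)$ represents $\chi_k$. The $(i,j)$-entry of
$a_\xi$ is $\wh\omega^{j}$, so conjugation by $w_k$ multiplies its $i$-th block
by the scalar $\wh\omega^{-k_i}$. In $\wh J$ this says that
${}^{w_k}a_\xi=a_k^{-1}a_\xi$. For $k\in K$, choose $n_k\in\cov G$ fixing $\rho$
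with ${}^{n_k}\varphi=a_k\varphi$. Then $(n_k,w_k)\in\cov J$ lifts $k$ and
centralizes $a_\xi\varphi$. As $\rho$ is trivial on $\wh T_1$, this element is
implemented by $T_{n_k}$. Finally,
\[
[(n_k,w_k),(n_l,w_l)]=([n_k,n_l],1),
\]
so (3) also follows from \eqref{eq:beta}.
\end{proof}

\subsection{Depth zero}

We use the following theorem of Mishra.

\begin{theorem}[{\cite[Section~1 and Theorem~4.1]{Mis2}}]\label{thm:Mishra}
Let $M$ be a Levi subgroup of a rigid inner twist $J$, and suppose that $p$ is
sufficiently large relative to the absolute root datum of $J$. The bijection
$\ell_M$ of \cite{Mis1}, from depth-zero supercuspidal representations of $M(F)$
to relevant cuspidal enhanced parameters of depth zero, can be normalized so
that:
\begin{enumerate}
\item it preserves central characters;
\item it is equivariant for $X_{\unr}(M)$ and for $W(J,M)$;
\item $[\mu^J_v]=[\mu^J_{\ell_M(v)}]$ in $H^2(W(J,M)_v,\C^\times)$ for every $v$.
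\end{enumerate}
\end{theorem}

We apply it to the groups $J$ and $M$ constructed above. The bound on $p$ can be
taken to depend only on the root datum of $G$. Indeed, the automorphism group of
a based root datum is arithmetic, so it has finitely many conjugacy classes of
finite subgroups. We may choose $\nu$ and $n$ once for each class, and then only
finitely many root data occur for $J$.

\begin{corollary}\label{cor:zero}
For $p$ sufficiently large, $\ell_M$ restricts to a bijection $\ell_G$ from
depth-zero supercuspidal representations of $G(F)$ to relevant cuspidal enhanced
parameters of depth zero for $G$. It commutes with unramified twists, and every
$\pi$ matches $\ell_G(\pi)$ on $X_{\unr}(G)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Mishra}(1), a representation $v$ is trivial on $T_0(F)$ if
and only if its parameter has trivial image in $\wh T_0$, that is, factors
through ${}^LG$. Since $\wh M$ is generated by $\wh G$ and a torus central in
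${}^LM$, such enhanced parameters are $\wh M$-conjugate exactly when they are
$\wh G$-conjugate. Their centralizers differ only by this torus, so relevance
and cuspidality are the same for $G$ and $M$. This gives the bijection $\ell_G$.

By (2), $\ell_G$ commutes with unramified twists. Hence $\pi$ and
$\ell_G(\pi)=(\varphi,\rho)$ have the same stabilizer in $X_{\unr}(G)$. Again by
(2), we have $\ell_M(\pi\otimes\xi)=(a_\xi\varphi,\rho)$. Restrict the equality
in (3) to $K$ and apply Proposition~\ref{prop:ambient}.
\end{proof}

\subsection{Positive depth}

For $p$ large, the correspondence of \cite{Mis1} is assembled from depth zero as
follows; see also \cite[Section~1]{Mis2}. The irreducible supercuspidal
representations of $G(F)$ are partitioned into families. Each family comes with
a tame twisted Levi subgroup $G^0$, regarded as a rigid inner twist, and with a
fixed tower of groups and generic characters. The twisted Yu construction
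\cite{Yu,FKS} is a bijection $\pi^0\mapsto\pi$ from the depth-zero supercuspidal
representations of $G^0(F)$ onto the family.

The relevant cuspidal enhanced parameters are partitioned into corresponding
families. Each is in bijection with those of depth zero for $G^0$, through
\[
(\varphi^0,\rho)\longmapsto(\varphi,\rho),\qquad \varphi={}^Lj\circ\varphi^0 .
\]
The $L$-embedding ${}^Lj$ incorporates the characters of positive depth, and
$\Cent_{\wh G}(\varphi(P_F))=\wh G^0$. A choice of depth-zero bijection for each
$G^0$ thus gives a bijection for $G$.

The next lemma is the reduction made in
\cite[Corollary~5.1.3 and Proposition~5.2.5]{AO}. We include the argument to
show that it does not need non-singularity.

\begin{lemma}\label{lem:red}
The maps $\pi^0\mapsto\pi$ and $(\varphi^0,\rho)\mapsto(\varphi,\rho)$ commute
with twists by $X_{\unr}(G)$. If $\pi^0$ matches $(\varphi^0,\rho)$ on
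$X_{\unr}(G^0)$, then $\pi$ matches $(\varphi,\rho)$ on $X_{\unr}(G)$.
\end{lemma}

\begin{proof}
Write $\pi^0=\ind_{G^0(F)_{[y]}}^{G^0(F)}\tau$ and
$\pi=\ind_{K_y}^{G(F)}(\tau\otimes\kappa)$. Here $\kappa$ does not depend on
$\tau$. The group $K_y$ is the product of $G^0(F)_{[y]}$ and a normal pro-$p$
subgroup, on which $\tau$ and all unramified characters are trivial. So both
$\pi^0$ and $\pi$ depend functorially on $\tau$, compatibly with unramified
twists.

The map $\pi^0\mapsto\pi$ is injective. By the uniqueness of depth-zero inducing
data \cite{MP}, so is $\tau\mapsto\pi^0$ for fixed $[y]$. Hence $\tau$, $\pi^0$
and $\pi$ have the same stabilizer in $X_{\unr}(G)$. The operators $I_\chi$ for
$\pi^0$ and $\pi$ are induced from those for $\tau$, so $\beta_\pi$ is the
pullback of $\beta_{\pi^0}$.

Now let $a$ be an unramified cocycle in $Z(\wh G)$. Then
$a\varphi={}^Lj\circ(a\varphi^0)$. An element conjugating $\varphi$ to
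$a\varphi$ centralizes $\varphi(P_F)$ and therefore lies in $\wh G^0$. Thus the
same elements conjugate $\varphi$ to $a\varphi$ and $\varphi^0$ to $a\varphi^0$.
It follows that the stabilizer and the pairing of $(\varphi,\rho)$ are the
pullbacks of those of $(\varphi^0,\rho)$.
\end{proof}

\begin{corollary}\label{cor:tame}
Theorem~\ref{thm:A} holds.
\end{corollary}

\begin{proof}
Only finitely many root data occur for $G^0$. Use the bijection $\ell_{G^0}$ of
Corollary~\ref{cor:zero} in each family, and apply Lemma~\ref{lem:red}.
\end{proof}

\section{Deduction from the endoscopic character identities}\label{sec:endo}

In this section $p$ is arbitrary. We make a given self-twist trivial by passing
to a central extension of $G$, and then compare two ways of permuting an
$L$-packet of that extension.

\subsection{The assumption}

We multiply characters by the square root of the absolute value of the Weyl
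discriminant, and omit $\Delta_{IV}$ from transfer factors. Whittaker data are
fixed, and are pulled back along central extensions. The following is assumed
for all groups over $F$. It is used only for $G$, for the extensions $G'$ below,
and for $z$-extensions of their endoscopic groups.

\begin{assumption}\label{ass}
The irreducible tempered representations are partitioned into packets
$\Pi_\varphi(G)$, indexed by conjugacy classes of tempered parameters. There are
bijections $\pi\mapsto\rho_\pi$ from $\Pi_\varphi(G)$ onto the set of relevant
enhancements of $\varphi$, compatible with $\wh G$-conjugation. With $e(G)$ the
Kottwitz sign, put
\[
\Theta_\varphi^s=e(G)\sum_{\pi\in\Pi_\varphi(G)}\tr\rho_\pi(s)\,\Theta_\pi
\qquad(s\in S_\varphi^+).
\]
For a quasi-split group with the trivial rigid twist, write
$S\Theta_\varphi=\Theta^1_\varphi$. These functions are stable, and the following
hold.
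\begin{enumerate}
\item Let $s$ be semisimple. Let $H$ be the endoscopic group of $(\varphi,s)$,
let $H_1$ be the group of a $z$-pair, and let $\varphi_1$ be the resulting
parameter of $H_1$. For strongly regular $\delta\in G(F)$,
\[
\Theta^s_\varphi(\delta)=\sum_\gamma\Delta'(\gamma_1,\delta)\,
S\Theta_{\varphi_1}(\gamma_1).
\]
The sum runs over the stable classes $\gamma$ in $H(F)$ related to $\delta$, and
$\gamma_1\in H_1(F)$ lifts $\gamma$. The factor $\Delta'$ is the Whittaker
normalized transfer factor for the rigid twist.
\item For quasi-split groups, $S\Theta_{a\varphi}=\chi_a\,S\Theta_\varphi$ for
every bounded central cocycle $a$. Moreover,
$S\Theta_{{}^Lf\circ\varphi}=S\Theta_\varphi\circ f$ for every surjection $f$
whose kernel is a central torus.
\end{enumerate}
\end{assumption}

Part (1) is the character identity of \cite[Section~5.4]{Kal16}, written in
terms of functions. We will use the transformation rule
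\begin{equation}\label{eq:tf}
\Delta'(\gamma_1,h\delta h^{-1})=\Delta'(\gamma_1,\delta)\,
\langle\inv(\delta,h\delta h^{-1}),s\rangle
\end{equation}
for stably conjugate rational elements $\delta$ and $h\delta h^{-1}$. The
invariant is the class of the cocycle $\tau\mapsto h^{-1}\tau(h)$; see
\cite{LS,KS} and \cite[Section~5.3]{Kal16}.

\begin{remark}
Part (2) is the stable form of the desiderata in \cite[Section~10.3]{Bor}.
It follows from them and two standard conjectures: a packet spans a single line
of stable characters, and it has a unique generic member, whose enhancement is
trivial. Indeed, the two sides of each identity are then proportional, and the
generic member has coefficient $1$ in both.
\end{remark}

\subsection{A central extension}\label{subsec:ext}

Let $\chi_1\in X(G)$ have finite order. It is represented by a cocycle $a_1$
with finite image. To see this, note that some power $a^m$ of a representative
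is the coboundary of an element of the divisible group $Z(\wh G)^\circ$, and
divide $a$ by the coboundary of an $m$-th root of that element. Choose a finite
Galois extension $E/F$ splitting $G$ such that $a_1$ factors through
$\Lambda=\Gal(E/F)$.

Let $I\subset\Z[\Lambda]$ be the augmentation ideal. The formula
$\alpha(\tau-1)=a_1(\tau)$ defines a $\Lambda$-homomorphism
$\alpha\colon I\to Z(\wh G)$ with finite image. Put
\[
\wh G'=(\wh G\times(I\otimes\C))/\{(\alpha(y)^{-1},y)\mid y\in I\},
\qquad \wh U=(I\otimes\C)/I .
\]
Then $\wh G'$ is a connected reductive group with a pinned action of $\Gamma$,
and it is an extension of the torus $\wh U$ by $\wh G$. Let
$c\in Z(\wh G')$ be the image of
$e=1-|\Lambda|^{-1}\sum_{\tau\in\Lambda}\tau$. Since $\tau e-e=\tau-1$, we have
\begin{equation}\label{eq:c}
c^{-1}\tau(c)=a_1(\tau)\qquad(\tau\in\Lambda).
\end{equation}
The group $\wh U^\Gamma\simeq H^1(\Lambda,I)\simeq\Z/|\Lambda|\Z$ is generated
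by the image $\bar c$ of $c$. In particular, the torus $U$ dual to $\wh U$ is
anisotropic.

Dually, we obtain a central extension by $U$ of the quasi-split form of $G$.
Choose a finite central subgroup $Z'$ of the extension which maps onto $Z$.
Then $\cov G\subset\cov G{}'$. As $U$ is anisotropic, the map
$\pi_0(Z(\cov G)^+)\to\pi_0(Z(\cov G{}')^+)$ is injective. Extending $\zeta_G$,
we lift the rigid twist and obtain an exact sequence
\[
1\to U\to G'\xrightarrow{\ f\ }G\to1 .
\]
Let $\partial\colon G(F)\to H^1(F,U)$ be the connecting homomorphism.

\begin{lemma}\label{lem:ker}
For $g\in G(F)$ we have $\langle\partial g,\bar c\rangle=\chi_1(g)^{-1}$.
Consequently $f(G'(F))=\ker\chi_1$.
\end{lemma}

\begin{proof}
Both sides are locally constant, so we may assume that $g$ lies in a maximal
$F$-torus $T$. Apply Lemma~\ref{lem:tori} to $1\to U\to f^{-1}(T)\to T\to1$ and
use \eqref{eq:c}. The second assertion follows because $\bar c$ generates the
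dual of $H^1(F,U)$.
\end{proof}

For a tempered parameter $\varphi$ of $G$, let $\varphi'$ be the same parameter
regarded in ${}^LG'$.

\begin{lemma}\label{lem:three}
Assume Assumption~\ref{ass}.
\begin{enumerate}
\item For any group, and any bounded central cocycle $a$, we have
$\Theta^s_{a\varphi}=\chi_a\Theta^s_\varphi$.
\item For $s\in S_\varphi^+$, we have
$\Theta^s_{\varphi'}=\Theta^s_\varphi\circ f$.
\item If $s\in S^+_{\varphi'}$ has image $\bar c$ in $\wh U$, then
$\Theta^s_{\varphi'}\circ\Ad(g)=\chi_1(g)^{-1}\Theta^s_{\varphi'}$ for all
$g\in G(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each statement depends only on the connected component of $s$, so we may assume
that $s$ is semisimple.

(1) The pairs $(\varphi,s)$ and $(a\varphi,s)$ define the same endoscopic datum,
because $Z(\wh G)\subset\wh H$. We use the same $z$-pair for both, so that
$(a\varphi)_1=a\varphi_1$. If $\gamma_1$ is related to $\delta$, then
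$\chi_a(\gamma_1)=\chi_a(\delta)$: both are the value at $\delta$ of the
character of $\Cent_G(\delta)(F)$ with parameter $a$. Now apply the two parts of
Assumption~\ref{ass}.

(2) The endoscopic group $H'$ of $(\varphi',s)$ has dual $\wh H\cdot Z(\wh G')$,
and is a central extension of $H$ by $U$. Take $H_1'=H_1\times_HH'$, with the
$L$-embedding that extends the one for $H_1$ and is the identity on $Z(\wh G')$.
Let $\delta'\in G'(F)$ have strongly regular image. Admissible isomorphisms of
maximal tori lift uniquely, so projection is a bijection from the stable classes
related to $\delta'$ onto those related to $f(\delta')$.

The corresponding transfer factors agree term by term. The $\epsilon$-factor
and the terms $\Delta_I$ and $\Delta_{II}$ are unchanged. The remaining terms
are Langlands and Tate--Nakayama pairings for maximal tori, which are
functorial. Hence (2) follows from the character identities for $G$ and $G'$,
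together with Assumption~\ref{ass}(2) for $H_1'\to H_1$.

(3) For strongly regular $\delta'$, the element $\Ad(g)\delta'$ is stably
conjugate to $\delta'$, and their invariant is the image of $\partial g$. By
\eqref{eq:tf} and Lemma~\ref{lem:ker}, every term of the character identity is
multiplied by $\langle\partial g,\bar c\rangle=\chi_1(g)^{-1}$.
\end{proof}

\subsection{Comparison of the pairings}

\begin{theorem}\label{thm:endo}
Under Assumption~\ref{ass}, every $\pi\in\Pi_\varphi(G)$ matches
$(\varphi,\rho_\pi)$ on $X(G)$.
\end{theorem}

\begin{proof}
Put $\rho=\rho_\pi$. By Lemma~\ref{lem:three}(1) and the linear independence of
characters, $\pi\otimes\chi_a$ has enhanced parameter $(a\varphi,\rho)$ when $a$
is bounded. Both stabilizers consist of bounded classes, so they are equal. They
are finite, since a self-twist of $\pi$ is trivial on $Z(G)(F)$ and on the image
of $G_{\ssc}(F)$.

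Let $\chi_1,\chi_2$ be self-twists, represented by cocycles $a_1,a_2$ with
finite image. Choose $n_i\in\cov G$ fixing $\rho$ with
${}^{n_i}\varphi=a_i\varphi$. Put $b=\beta_\pi(\chi_1,\chi_2)$, and form $G'$
from $a_1$.

By Lemma~\ref{lem:ker}, the algebra $\End_{G'(F)}(\pi\circ f)$ is spanned by the
powers of $I_{\chi_1}$. The eigenspaces $\pi_\lambda$ of $I_{\chi_1}$ are thus
irreducible representations of $G'(F)$. The operator $I_{\chi_2}$ maps
$\pi_\lambda$ to $\pi_{b\lambda}$, and $\pi(g)$ maps $\pi_\lambda$ to
$\pi_{\chi_1(g)\lambda}$. The power of $I_{\chi_1}$ given by the order of
$\chi_1$ is scalar, so there is $g\in G(F)$ with $\chi_1(g)=b$. Fix an
eigenvalue $\lambda$ and put $\pi'=\pi_{b\lambda}$. Then
\begin{equation}\label{eq:two}
\pi'\otimes\chi_2\simeq\pi_\lambda\simeq\pi'\circ\Ad(g).
\end{equation}

Compare the coefficients of $\Theta_{\pi'}$ in Lemma~\ref{lem:three}(2). We find
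that $\pi'\in\Pi_{\varphi'}(G')$, and that the restriction of
$\rho'=\rho_{\pi'}$ to $S_\varphi^+$ contains $\rho$. We claim that this
restriction equals $\rho$.

Let $\dot c\in Z(\cov G{}')$ lift $c$. By \eqref{eq:c}, the element
$s=n_1\dot c$ lies in $S^+_{\varphi'}$. The image of $S_{\varphi'}$ in $\wh U$
lies in $\wh U^\Gamma=\langle\bar c\rangle$. Hence $S^+_{\varphi'}$ is generated
by $S_\varphi^+$, by $s$, and by the central kernel of $\cov G{}'\to\wh G'$.
Since $n_1$ fixes $\rho$, we can write $\rho'|_{S_\varphi^+}=\rho\otimes V$ with
$V$ a multiplicity space, and $\rho'(s)=T_{n_1}\otimes A$. The single operator
$A$ acts irreducibly on $V$, so $\dim V=1$. This proves the claim.

We may therefore take $T_{n_1}=\rho'(s)$. The operators $\rho(S_\varphi^+)$ span
$\End(\rho)$. After multiplying $n_1$ by an element of $S_\varphi^+$, we may
assume that $\tr\rho'(s)\ne0$.

Let $m$ be the coefficient in $e(G')\Theta^s_{\varphi'}$ of the character of the
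representation \eqref{eq:two}. By Lemma~\ref{lem:three}(3),
\[
m=\chi_1(g)\tr\rho'(s)=b\,\tr\rho'(s).
\]
On the other hand, Lemma~\ref{lem:three}(1) and compatibility with conjugation
give
\[
\chi_2\,\Theta_{\varphi'}^{n_2sn_2^{-1}}
=\Theta_{a_2\varphi'}^{n_2sn_2^{-1}}=\Theta^s_{\varphi'} .
\]
Hence $m=\tr\rho'(n_2sn_2^{-1})$. By \eqref{eq:beta},
\[
\rho'(n_2sn_2^{-1})=\rho([n_2,n_1])\,T_{n_1}
=\beta_{(\varphi,\rho)}(\chi_1,\chi_2)\,T_{n_2}T_{n_1}T_{n_2}^{-1}.
\]
Thus $m=\beta_{(\varphi,\rho)}(\chi_1,\chi_2)\tr\rho'(s)$. As
$\tr\rho'(s)\neq0$, we conclude that
$b=\beta_{(\varphi,\rho)}(\chi_1,\chi_2)$.
\end{proof}

Every supercuspidal block contains a tempered representation, so
Theorem~\ref{thm:B} follows.

\section{The case of inner type \texorpdfstring{$A$}{A}}\label{sec:A}

In this section $p$ is arbitrary and Assumption~\ref{ass} is not used. We
compute both sides from one alternating form.

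\subsection{Restriction of self-twists}

Let $B$ be an alternating bicharacter on a finite abelian group, and let $K$ be
a subgroup. As $B$ is non-degenerate on $K/(K\cap K^\perp)$, we have
\begin{equation}\label{eq:perp}
(K\cap K^\perp)^\perp=K\cdot K^\perp .
\end{equation}

\begin{lemma}\label{lem:res}
Let $G'\subset\widetilde G$ be connected reductive groups with the same derived
group. Let $\widetilde\pi$ be an irreducible representation of
$\widetilde G(F)$, and let $\pi'$ be a constituent of its restriction to
$G'(F)$. Let $Y\subset X(\widetilde G)_{\widetilde\pi}$ be the subgroup of
characters trivial on $G'(F)$, and form $Y^\perp$ with respect to
$\beta_{\widetilde\pi}$. Then restriction maps $Y^\perp$ onto $X(G')_{\pi'}$,
and $\beta_{\pi'}$ pulls back to $\beta_{\widetilde\pi}$.
\end{lemma}

\begin{proof}
The restriction of $\widetilde\pi$ is semisimple of finite length, and its
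endomorphism algebra is $R=\bigoplus_{\chi\in Y}\C I_\chi$
\cite[Chapter~2]{HS}. Write the $\pi'$-isotypic part as $V\otimes\pi'$. For
$\chi\in Y^\perp$, the operator $I_\chi$ commutes with $R$. It therefore
preserves $V\otimes\pi'$ and acts there as $1\otimes I'_\chi$. So $\chi$ fixes
$\pi'$, and the commutators agree.

Conversely, extend an element of $X(G')_{\pi'}$ to $\chi\in X(\widetilde G)$.
Then $\widetilde\pi$ and $\widetilde\pi\otimes\chi$ share a constituent, so they
differ by a character trivial on $G'(F)$. After changing the extension, we may
assume that $\chi$ fixes $\widetilde\pi$. Then $I_\chi$ preserves
$V\otimes\pi'$. For $\chi_0\in Y\cap Y^\perp$, the operator $I_{\chi_0}$ is
central in $R$ and acts on $V\otimes\pi'$ by a scalar. Hence
$\beta_{\widetilde\pi}(\chi,\chi_0)=1$, and $\chi\in Y\cdot Y^\perp$ by
\eqref{eq:perp}.
\end{proof}

\subsection{Comparison of the pairings}

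Let $G$ and $\pi$ be as in Theorem~\ref{thm:C}, and put
$G_0=\prod_i\Res_{E_i/F}\GL_{m_i}(D_i)$. Let $\varphi_{\ssc}$ be the parameter
of the constituents of $\pi|_{G_{\ssc}(F)}$. By definition \cite{HS,ABPS}, it is
the projection of the parameter of any irreducible representation $\pi_0$ of
$G_0(F)$ containing one of them. Put
$\mathcal A=\Cent_{\wh G_{\mathrm{ad}}}(\varphi_{\ssc})$.

Lifting elements of $\mathcal A$ to $\wh G_{\ssc}$ gives a homomorphism
$\mathcal A\to H^1(W_F,Z(\wh G_{\ssc}))$. For every group $H$ with
$H_{\ssc}=G_{\ssc}$, we deduce a homomorphism
$\alpha_H\colon\mathcal A\to X(H)$, functorial in $H$. If $\psi$ is a parameter
of $H$ lifting $\varphi_{\ssc}$, then $\alpha_H$ is the map $n\mapsto[a_n]$ for
$\psi$. Its image is the stabilizer of the class of $\psi$, and its kernel is
the image of $S_\psi$.

The parameter of $\pi_0$ is discrete. By Schur's lemma and Shapiro's lemma,
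$\alpha_{G_0}$ is an isomorphism of $\mathcal A$ onto $X(G_0)_{\pi_0}$. So
$\mathcal A$ is finite abelian, and commutators of lifts lie in
$Z(\wh G_{\ssc})^\Gamma$. Define
\[
B(x,y)=\zeta_G([x,y])^{-1}\qquad(x,y\in\mathcal A).
\]
The theorem of Hiraga and Saito \cite[Lemma~12.5]{HS}, in the form of
\cite[Theorem~3.1]{ABPS} and applied to each factor, gives
\begin{equation}\label{eq:HS}
\beta_{\pi_0}(\alpha_{G_0}(x),\alpha_{G_0}(y))=B(x,y).
\end{equation}
In \cite{ABPS} the central character is labeled by the Hasse invariant, and is
$\zeta_G^{-1}$ in our normalization. Appendix~\ref{app:ex} confirms the sign by
a direct computation.

\begin{theorem}\label{thm:typeA}
Let $(\varphi,\rho)$ be a relevant enhanced parameter of $G$ with $\varphi$
lifting $\varphi_{\ssc}$, and put $K=\ker\alpha_G$. Then
\[
X(G)_\pi=\alpha_G(K^\perp)=X(G)_{(\varphi,\rho)},
\]
and both $\beta_\pi$ and $\beta_{(\varphi,\rho)}$ pull back to $B$ on $K^\perp$.
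\end{theorem}

\begin{proof}
We begin with the spectral side. Let $n\in\cov G$ lie over $x\in\mathcal A$, and
let $s\in S_\varphi^+$ lie over $k\in K$. Then
$\rho(nsn^{-1})=B(x,k)^{-1}\rho(s)$. If $x\in K^\perp$, the identity operator
implements $n$. By \eqref{eq:beta}, the pairing on such elements is $B$.

Conversely, suppose that $n$ fixes $\rho$. Elements of $S_\varphi^+$ over
$K\cap K^\perp$ act by scalars, so $x$ is orthogonal to $K\cap K^\perp$. By
\eqref{eq:perp}, we have $\alpha_G(x)\in\alpha_G(K^\perp)$.

For the automorphic side, put
\[
G'=G\times_{G_{\mathrm{ad}}}G_0,\qquad
\widetilde G=G_0\times(G'/G'_{\mathrm{der}}).
\]
The kernel of $G'\to G$ is the induced torus $Z(G_0)$. Thus $G'$ is connected,
$G'(F)\to G(F)$ is surjective, and $X(G)\to X(G')$ is injective. In particular
$\ker\alpha_{G'}=K$. We have $G'_{\mathrm{der}}=G_{\ssc}$, so $G'$ embeds in
$\widetilde G$ with the same derived group.

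The inflation $\pi'$ of $\pi$ to $G'(F)$ is irreducible. It occurs in an
irreducible representation $\widetilde\pi=\pi_0\boxtimes\theta$ of
$\widetilde G(F)$, where $\theta$ is a character. By \eqref{eq:HS}, the map
$\alpha_{\widetilde G}$ identifies $(\mathcal A,B)$ with
$(X(\widetilde G)_{\widetilde\pi},\beta_{\widetilde\pi})$. It identifies $K$
with the group $Y$ of Lemma~\ref{lem:res}. That lemma gives
$X(G')_{\pi'}=\alpha_{G'}(K^\perp)$, with pairing $B$. This group is contained
in $X(G)$, so the same description holds for $\pi$.
\end{proof}

\section{The case of non-singular supercuspidal representations}\label{sec:ns}

In this section we adopt the notation, conventions and assumptions of
\cite[Section~5]{AO}. The field may have positive characteristic, since the
duality needed there is now supplied by \cite{Dil}. Kaletha's correspondence
depends on an isomorphism of extensions
$\iota\colon\Box_{\mathrm{autm}}\to\Box_{\mathrm{spec}}$.

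\begin{proposition}\label{prop:ns}
For every choice of $\iota$, each non-singular supercuspidal representation
matches its enhanced parameter on $X_{\unr}(G)$.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:red} applies in any characteristic, so we may assume
that the depth is zero. The groups
$\widetilde\Box_{\mathrm{autm},F^{\unr}}$ and
$\widetilde\Box_{\mathrm{spec},F^{\unr}}$ are central extensions by $\C^\times$
of the same group $W\subset W_G(S)(F)\times X_{\unr}(G_{F^{\unr}})$. They are
isomorphic as extensions by \cite[Theorem~5.5.6]{AO}. By
\cite[Corollary~5.1.16 and Proposition~5.2.4]{AO}, it suffices to show that
every $\iota$ extends to such an isomorphism.

We claim that $W$ is abelian. By \cite[Lemma~5.4.4]{AO}, the Weyl group
components of two elements of $W$ lift to elements $n_1,n_2\in N_{\wh G}(\wh T)$
which centralize $\varphi(I_F)$. Their commutator, formed in $\wh G_{\ssc}$, is
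fixed by $\varphi(I_F)$. In depth zero, $\varphi(I_F)$ acts through a finite
cyclic group, so its fixed group in $\wh G_{\ssc}$ is connected
\cite[Theorem~8.1]{Ste}. Hence $[n_1,n_2]$ lies in
$\Cent_{\wh G}(\varphi(I_F))^\circ$. This group is a torus contained in $\wh T$
\cite[Section~4.1]{Kal19}, which proves the claim.

Now $\iota$ differs from the restriction of a given isomorphism by a character
of the subgroup $\Box_{\mathrm{autm}}/\C^\times$ of $W$. Extend this character
to the abelian group $W$, and twist the given isomorphism by it.
\end{proof}

\appendix

\section{A compatibility of pairings for tori}

\begin{lemma}\label{lem:tori}
Let $1\to U\to T'\to T\to1$ be an exact sequence of $F$-tori, with $U$
anisotropic. Let $t'\in T'(\overline F)$ lift $t\in T(F)$, and let $c\in\wh T'$
lift $u\in\wh U^\Gamma$. Define cocycles $\partial t(\tau)=(t')^{-1}\tau(t')$
and $a(\tau)=c^{-1}\tau(c)$. Then
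$\langle\partial t,u\rangle=\chi_a(t)^{-1}$.
\end{lemma}

\begin{proof}
By the exponential sequence, $u$ and $a$ give classes in $H^1(\Gamma,X^*(U))$
and $H^2(\Gamma,X^*(T))$. They are related by the connecting map of the sequence
of character groups. Up to universal signs, the Tate--Nakayama pairing and the
Langlands pairing for classes of finite order are the cup products with values
in $\mathrm{Br}(F)$ \cite[Chapter~I, Sections~2 and~8]{Mil}. Cup products are
compatible with connecting maps. Hence
$\langle\partial t,u\rangle=\chi_a(t)^{\epsilon}$, with a sign $\epsilon$ that
does not depend on the sequence.

To find $\epsilon$, take for $T'\to T$ the norm $\Res_{F_n/F}\Gm\to\Gm$, where
$F_n/F$ is unramified of degree $n\ge3$. Let $t=\varpi$ and
$t'=\lambda(\varpi)$, where $\lambda$ is a standard basis element of $X_*(T')$.
Choose $c$ such that $a(\sigma)=z$ is a primitive $n$-th root of unity. Then
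$\chi_a(t)=z$. Since $\partial t(\sigma)=(\sigma\lambda-\lambda)(\varpi)$, we
have
\[
\langle\partial t,u\rangle=\lambda(\sigma^{-1}(c)c^{-1})=z^{-1}.
\]
So $\epsilon=-1$.
\end{proof}

\section{An example}\label{app:ex}

Let $n\ge3$ divide the order of the multiplicative group of the residue field.
Let $D$ be generated by $F_n$ and $\Pi$, with $\Pi^n=\varpi$ and
$\Pi x\Pi^{-1}=\sigma^{-1}(x)$ for $x\in F_n$. The group $G=D^\times$ is the
twist of $\GL_n$ by the unramified cocycle sending $\sigma$ to a cyclic monomial
matrix whose determinant has valuation $1$. Thus $\zeta_G$ is the identity
character of $\mu_n(\C)$, while $D$ has Hasse invariant $-1/n$.

Choose the lift $\sigma$ so that it corresponds to $\Nrd\Pi$. Let $\chi_1$ be
the unramified character of $F^\times$ with $\chi_1(\Nrd\Pi)=z$, a primitive
$n$-th root of unity. Let $\chi_2$ be a character of order $n$ with
$\chi_2(\Nrd\Pi)=1$. Choose a tame character $\theta$ of $F_n^\times$ with
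$\theta\circ\sigma=\theta\cdot(\chi_2\circ N_{F_n/F})$, and let $\pi$ be the
representation induced from the corresponding character of
$F^\times\mathcal O_D^\times$.

For $x\in\mathcal O_{F_n}^\times$ we have
$\pi(\Pi)^{-1}\pi(x)\pi(\Pi)=\chi_2(\Nrd x)\pi(x)$. So we may take
$I_{\chi_2}=\pi(\Pi)^{-1}$, and then
\[
\beta_\pi(\chi_1,\chi_2)=\chi_1(\Nrd\Pi)^{-1}=z^{-1}.
\]
The parameter $\varphi$ of $\pi$ is induced from an unramified twist of
$\theta$. Conjugation by $n_2=\varphi(\sigma)$ therefore multiplies $\varphi$ by
$\chi_2$. If conjugation by $n_1$ multiplies $\varphi$ by $\chi_1$, then
$[n_1,n_2]=\chi_1(\sigma)=z$. Hence
$\beta_\pi(\chi_1,\chi_2)=\zeta_G([n_1,n_2])^{-1}$, in agreement with
\eqref{eq:HS} and with Theorem~\ref{thm:endo}.

\end{document}
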